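\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{scho}[theo]{Scholium}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exple}[theo]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\Cusp}{\operatorname{Cusp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ty}[1]{\mathbf{#1}}
\newcommand{\head}[1]{\par\bigskip\noindent\textsc{#1}\par\nopagebreak\medskip}

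\begin{document}

\begin{center}
\large\textbf{On the Quillen map for the mod $2$ cohomology\\ of arbitrary Coxeter groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\head{The Quillen map}

Throughout, $\HH^*$ denotes cohomology with coefficients in $\F$. Let $G$ be a discrete group. Consider the families $(y_E)$, with $y_E\in\HH^nE$, which are indexed by the elementary abelian $2$-subgroups $E$ of $G$ and are compatible with inclusions and conjugations. They form the degree $n$ part of a graded algebra $\LL(G)$. Restriction defines the \emph{Quillen map}
$$\q_G:\HH^*G\longrightarrow\LL(G).$$

\begin{theo}[Quillen \cite{Qui}]\label{quillen}
Suppose that $G$ has finite virtual cohomological dimension. Then $\ker\q_G$ is the nilradical of $\HH^*G$, and every element of $\LL(G)$ has a $2^r$-th power, for some $r$, in the image of $\q_G$.
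\end{theo}

In general $\q_G$ is neither injective nor surjective, as $G=\mathbb Z/4$ shows. Gunawardena, Lannes and Zarati \cite{GLZ} proved that it is bijective for the symmetric groups. Lannes extended their result.

\begin{theo}[Lannes \cite{La}]\label{lannes}
The Quillen map is an isomorphism for the finite Coxeter groups and for the alternating groups.
\end{theo}

\head{Removing the finiteness hypothesis}

Let $(W,S)$ be any Coxeter system with $S$ finite. Theorem \ref{quillen} applies to $W$. We determine how much of Theorem \ref{lannes} remains true. First, surjectivity needs no hypothesis.

\begin{theo}\label{onto}
For every Coxeter group $W$ the map $\q_W$ is surjective. Thus $\LL(W)$ is the quotient of $\HH^*W$ by its nilradical.
\end{theo}

Injectivity can fail, and the obstruction is group-theoretic. Following Serre \cite{Se}, call \emph{cube} a subgroup of $W$ generated by pairwise commuting reflections.

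\begin{theo}\label{criterion}
For a Coxeter group $W$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\q_W$ is an isomorphism;
\item[(ii)] the algebra $\HH^*W$ is reduced;
\item[(iii)] the centralizer of every cube of $W$ is generated by reflections.
\end{itemize}
\end{theo}

In the language of \cite{La}, these conditions say that the unstable module $\HH^*W$ is $\mathcal{N}il$-closed, a property which follows from (i) and implies (ii).

\begin{cor}\label{affine}
Let $W$ be an irreducible affine Weyl group, with finite Weyl group $W_0$. Then $\q_W$ is an isomorphism if and only if $-1\in W_0$. In other words, the exceptions are exactly the types $\widetilde{\ty A}_n$ $(n\geq2)$, $\widetilde{\ty D}_n$ $(n$ odd$)$ and $\widetilde{\ty E}_6$.
\end{cor}

\head{Cuspidal classes and the Tits cone}

These statements come from an additive computation of $\HH^*W$ in all degrees. In this paper \emph{parabolic subgroup} always means a conjugate of a \emph{finite} subgroup $\langle T\rangle$, $T\subset S$. For a finite Coxeter group $P$, let $\Cusp(P)\subset\HH^*P$ be the ideal of \emph{cuspidal} classes, those which vanish on every proper parabolic subgroup. We shall construct, by recursion on the rank, a homogeneous basis $B(P)$ of $\Cusp(P)$ which is permuted by the automorphisms of the Coxeter diagram.

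The group $W$ then acts by conjugation on the set $\mathcal B$ of pairs $\beta=(P,b)$, where $P\subset W$ is parabolic and $b\in B(P)$. Write $W_\beta$ for the stabilizer of $\beta$, $|b|$ for the degree of $b$, and $X$ for the interior of the Tits cone.

\begin{theo}\label{main}
For every Coxeter group $W$ and every $n$ there is an isomorphism
$$\HH^nW\;\cong\bigoplus_{\beta=(P,b)\,\in\, W\backslash\mathcal B}\HH^{\,n-|b|}(X^P/W_\beta).$$
The terms with $|b|<n$ add up to the kernel of $\q_W$ in degree $n$. The sum of the terms with $|b|=n$, each of which is a line, maps isomorphically onto $\LL(W)^n$.
\end{theo}

One may replace $X$ here by the Davis complex, which has the same equivariant homotopy type. The quotients are then finite complexes.

The main point of the proof is that $\Cusp(P)$ is the principal ideal generated by the Euler class of the geometric representation of $P$. This allows us to extend a cuspidal class from $P$ to $W$, by means of the Thom class of $X^P$ in $X$, even when $P$ has infinite index. The principality is itself proved by induction, by applying the same construction to a finite group acting on the complement of the origin.

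Sections \ref{s-par} to \ref{s-dec} set up the construction, Section \ref{s-fin} carries out the induction, and Section \ref{s-inf} proves the statements above. We do not use Theorem \ref{lannes}, apart from the case of symmetric groups \cite{GLZ}; a different proof of it appears in \S\ref{ss-q}. Lannes also proves that the Sylow $2$-subgroups of the groups in Theorem \ref{lannes} have $\mathcal{N}il$-closed cohomology. We do not recover that refinement.

{\footnotesize
\begin{center}\textit{Credits}\end{center}
For right-angled $W$ the algebra $\HH^*W$ is a face ring \cite{DJ}, and $\q_W$ is an isomorphism. The comparison, up to nilpotents, of $\HH^*W$ with the limit over the finite parabolic subgroups was studied by Akita \cite{Ak}; see \cite{Be} for recent work on simple complexes of groups. The second and third integral homology of a general Coxeter group are the subject of \cite{Ho} and \cite{Boy}. For the finite groups of types $\ty A$, $\ty B$, $\ty D$, additive bases built from transfers are given in \cite{GSS} and \cite{Gu}.

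The use of Thom classes of fixed sets in equivariant cohomology is in the spirit of Duflot \cite{Du}, and the word ``cuspidal'' is borrowed from Harish-Chandra theory. The subgroups of odd index in Section \ref{s-fin} are those used in \cite{La}, where the observation is credited to Feshbach. Theorem \ref{criterion} rests on Brink's description of reflection centralizers \cite{Br}.\par}

\section{On parabolic subgroups and reflection groups}\label{s-par}

Let $V$ be the dual of the geometric representation of $W$, so that roots are linear forms on $V$ and $X\subset V$. Let $\Aut(S)$ be the automorphism group of the Coxeter diagram. The group $\widehat W=W\rtimes\Aut(S)$ acts linearly on $V$, preserving $X$ and the set of roots. We use the following classical facts \cite{Bo,Da,Vi}.

\begin{itemize}
\item[(C1)] $X$ is an open convex cone, equal to $V$ when $W$ is finite, and $W$ acts properly on it. The stabilizers $W_x$, $x\in X$, are exactly the parabolic subgroups. For $P$ parabolic, $V_P:=V/V^P$ is the geometric representation of $P$. For $P$ and $Q$ parabolic, $P\subset Q$ if and only if $V^Q\subset V^P$, and the $P$ contained in $Q$ are the parabolic subgroups of the Coxeter group $Q$. For any finite subgroup $F$, the pointwise stabilizer of $X^F$ is a parabolic subgroup $P\supset F$ with $V^P=V^F$, the \emph{parabolic closure} of $F$.

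\item[(C2)] A parabolic subgroup $P$ permutes the simple systems of its root system simply transitively. Choosing one of them therefore gives a homomorphism $N_{\widehat W}(P)\to\widehat P$, which is the identity on $P$ and respects the conjugation actions on $P$.

\item[(C3)] Let $R$ be a group generated by linear reflections and acting properly on an open convex cone $\Omega$. Then $R$ is simply transitive on its chambers, and the closure in $\Omega$ of a chamber meets each orbit exactly once.

\item[(C4)] The finite irreducible groups not containing $-1$ are those of types $\ty A_n$ ($n\geq2$), $\ty D_n$ ($n$ odd), $\ty E_6$ and $\ty I_2(m)$ ($m$ odd). For them, $\widehat W=W\times\{\pm1\}$. If a finite $W$ contains $-1$, then $-1$ is a product of $\rk W$ commuting reflections.
\end{itemize}

A subgroup of $W$ generated by reflections is a Coxeter group, whose reflections are the reflections of $W$ that it contains \cite{Dy}. The \emph{odd diagram} of $(W,S)$ is the graph on $S$ in which $s\neq t$ are joined when $st$ has finite odd order.

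\begin{theo}[Brink \cite{Br}; see also \cite{Al}]\label{brink}
The centralizer of $s\in S$ is a semidirect product $R\rtimes\Gamma$. Here $R$ is generated by the reflections commuting with $s$, and $\Gamma$ is isomorphic to the fundamental group at $s$ of the odd diagram. In particular $\Gamma$ is free.
\end{theo}

\begin{lem}\label{contr}
Let $G$ be a group of linear automorphisms of a finite-dimensional real vector space $U$.
\begin{itemize}
\item[(a)] Suppose that $G$ acts properly on a nonempty open convex cone $\Omega\subset U$ and has a subgroup of finite index generated by reflections. Then $\Omega/G$ is contractible.
\item[(b)] If $G$ is finite and contains a reflection, then $(U\smallsetminus0)/G$ is contractible.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $R$ be the normal subgroup generated by all the reflections of $G$, and let $C$ be a closed chamber of $R$ in $\Omega$. By (C3), $G=R\rtimes G_C$ and $\Omega/G=C/G_C$. The stabilizer $G_C$ is finite, so by averaging it fixes an interior point $c$ of the convex set $C$. The linear contraction of $C$ onto $c$ is $G_C$-equivariant.

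(b) Take $\Omega=U$. At positive times this contraction takes its values in the interior of $C$, which does not contain $0$ because $R\neq1$. Hence it restricts to $C\smallsetminus0$.
\end{proof}

\section{On cuspidal classes}\label{s-cusp}

For a real representation $U$ of a group, let $e(U)$ be its mod $2$ Euler class, that is, its top Stiefel--Whitney class. It vanishes on any subgroup fixing a nonzero vector of $U$. For a finite Coxeter group $W$ put $e_W=e(V)$. Thus
$$e_W\,\HH^*W\subset\Cusp(W).$$
For the trivial group, $e_W=1$ and $\Cusp(W)=\F$. The K\"unneth formula gives
\begin{equation}\label{kunneth}
\Cusp(W_1\times W_2)=\Cusp(W_1)\otimes\Cusp(W_2),\qquad e_{W_1\times W_2}=e_{W_1}\otimes e_{W_2}.
\end{equation}

\begin{defi}\label{good}
A \emph{good basis} for a finite Coxeter group $W$ is a homogeneous basis $B$ of $\Cusp(W)$, stable under $\widehat W$, with the following property. For each $b\in B$, with stabilizer $\widehat W_b\supset W$, there is a class $z\in\HH^*\widehat W_b$ such that $b=e_W\cdot z|_W$.
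\end{defi}

We shall see in Section \ref{s-fin} that good bases always exist. For now, suppose one has been chosen for each of a set of isomorphism types of finite Coxeter systems. Let $W$ be any Coxeter group. A parabolic subgroup $P$ of one of these types inherits a basis $B(P)$. By (C2), and since inner automorphisms act trivially on cohomology, $B(P)$ involves no further choice. So $\widehat W$ acts on the set $\mathcal B$ of pairs $(P,b)$ with $b\in B(P)$.

Let $\beta=(P,b)\in\mathcal B$. Pull back the class $z$ of Definition \ref{good} along the homomorphism $\widehat W_\beta\to\widehat P_b$ given by (C2). We obtain classes
$$z_\beta\in\HH^{|b|-\rk P}\,\widehat W_\beta,\qquad y_\beta:=e(V_P)\,z_\beta\in\HH^{|b|}\,\widehat W_\beta,\qquad\text{with}\quad y_\beta|_P=b .$$
We do this for one $\beta$ in each $\widehat W$-orbit and transport the result by conjugation, so that $z_{g\beta}=g\cdot z_\beta$ for all $g\in\widehat W$. For a parabolic subgroup $Q\supset P$, put $Q_\beta=Q\cap W_\beta$ and
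$$\sigma^Q_\beta:=\tr_{Q_\beta}^{Q}\big(y_\beta|_{Q_\beta}\big)\in\HH^{|b|}Q .$$
This class depends only on the $Q$-orbit of $\beta$.

\begin{pro}\label{triang}
Let $Q$ be a parabolic subgroup whose proper parabolic subgroups have good bases. Let $\beta=(P,b)$ run through the $Q$-orbits of pairs with $P\subsetneq Q$.
\begin{itemize}
\item[(a)] Let $(x_{Q'})$ be a family of classes on the proper parabolic subgroups of $Q$, compatible with inclusions and with conjugation by $Q$. Then it is the family of restrictions of a unique linear combination of the $\sigma_\beta^Q$.
\item[(b)] The $\sigma_\beta^Q$ form a basis of a complement of $\Cusp(Q)$ in $\HH^*Q$.
\item[(c)] If $Q$ also has a good basis and we allow $P=Q$, the $\sigma_\beta^Q$ form a basis of $\HH^*Q$.
\end{itemize}
\end{pro}

\begin{proof}
Let $Q'\subset Q$ be parabolic. The double coset formula reads
$$\sigma^Q_\beta|_{Q'}=\sum_{\beta'=(P',b')\,\in\,Q'\backslash Q\beta}\tr_{Q'_{\beta'}}^{Q'}\big(y_{\beta'}|_{Q'_{\beta'}}\big).$$
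If $P'\not\subset Q'$, the image of $V^{Q'}$ in $V_{P'}$ is nonzero and is fixed by $Q'_{\beta'}$. The corresponding term then vanishes, because of the factor $e(V_{P'})$. Hence, if $\rk Q'\leq\rk P$,
\begin{equation}\label{orbitsum}
\sigma^Q_\beta|_{Q'}=\sum_{b'\,:\,(Q',b')\in Q\beta}b' .
\end{equation}
This sum is empty unless $Q'$ is conjugate to $P$ in $Q$. In that case it is the sum over one orbit of $N_Q(Q')$ in $B(Q')$.

Given a nontrivial linear combination of the $\sigma^Q_\beta$, restrict it to a subgroup $P$ of least rank among those which occur. By \eqref{orbitsum} the result is nonzero. This proves uniqueness in (a).

For existence, suppose that $x_{Q'}=0$ whenever $\rk Q'<r$. For $Q'$ of rank $r$ the class $x_{Q'}$ is then cuspidal and invariant under $N_Q(Q')$, so it is a sum of orbit sums in $B(Q')$. By \eqref{orbitsum} we can subtract a combination of the $\sigma^Q_\beta$ with $\rk P=r$ so that the family vanishes in ranks $\leq r$. Induction on $r$ gives (a).

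Part (b) follows from (a). Part (c) follows from (b), since $\sigma^Q_{(Q,b)}=b$.
\end{proof}

\section{On the equivariant cohomology of open subsets of the Tits cone}\label{s-dec}

Let $O\subset X$ be a $W$-invariant open subset and $\pi:O\to O/W$ the projection. We work with $W$-equivariant sheaves of $\F$-vector spaces on $O$ \cite[Chap.~V]{Gr}. Let $\pi_*^W$ be the functor of invariant direct image. The Borel cohomology $\HH_W^*O$ is the hypercohomology of $\mathrm R\pi_*^W\F$. As the action is proper, the stalk of $\mathrm R\pi_*^W\mathcal F$ at $\pi(x)$ is $\mathrm R\Gamma(W_x;\mathcal F_x)$, naturally in $\mathcal F$. In particular the sheaf $\mathcal H^n:=\mathrm R^n\pi_*^W\F$ has stalks $\HH^nW_x$, and the edge homomorphism
$$\epsilon:\HH^n_WO\longrightarrow\Gamma(O/W;\mathcal H^n)$$
records the restrictions of a class to the stabilizers $W_x$, $x\in O$.

\begin{pro}\label{decomp}
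Suppose that every parabolic subgroup $P$ with $O^P\neq\emptyset$ has a good basis. Then there is an isomorphism
$$\HH_W^nO\;\cong\bigoplus_{\beta=(P,b)\,\in\,W\backslash\mathcal B}\HH^{\,n-|b|}(O^P/W_\beta).$$
Moreover $\epsilon$ is surjective, and its kernel is the sum of the terms with $|b|<n$.
\end{pro}

\begin{proof}
(1) \emph{The sheaves.} For $\beta=(P,b)$ let $\mathcal F_\beta$ be the constant sheaf $\F$ on the closed subset $O^P$, extended by zero. It is $W_\beta$-equivariant, and induces the $W$-equivariant sheaf
$$\mathcal G_\beta=\bigoplus_{\beta'\in W\beta}\mathcal F_{\beta'} .$$
This sum is locally finite. Indeed, near a point $x$ only the pairs $(P',b')$ with $P'\subset W_x$ contribute, and there are finitely many of these in each degree. It follows that $p_\beta:O^P/W_\beta\to O/W$ is proper with finite fibres, and that $\pi_*^W\mathcal G_\beta=p_{\beta*}\F$. Therefore
\begin{equation}\label{push}
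\HH^*(O/W;\pi_*^W\mathcal G_\beta)=\HH^*(O^P/W_\beta).
\end{equation}

(2) \emph{The morphisms.} The linear projection $O\to V_P$ is $W_\beta$-equivariant, and $O^P$ is the inverse image of $0$. Let $U_\beta$ be the pullback of the equivariant Thom class of $V_P$. We have
$$U_\beta\,z_\beta\in\HH^{|b|}_{W_\beta}(O,O\smallsetminus O^P)=\Ext_{W_\beta}^{|b|}(\mathcal F_\beta,\F)=\Ext^{|b|}_W(\mathcal G_\beta,\F).$$
We view this class as a morphism $\mathcal G_\beta[-|b|]\to\F$ in the derived category of equivariant sheaves. It yields a morphism
$$\phi_\beta:(\pi_*^W\mathcal G_\beta)[-|b|]\longrightarrow(\mathrm R\pi_*^W\mathcal G_\beta)[-|b|]\longrightarrow\mathrm R\pi_*^W\F .$$

(3) \emph{The stalks.} Let $x\in O$ and $Q=W_x$. The stalk $(\mathcal G_\beta)_x$ is the permutation $Q$-module on the pairs $\beta'=(P',b')\in W\beta$ with $P'\subset Q$. So the stalk of $\pi_*^W\mathcal G_\beta$ at $\pi(x)$ has a basis consisting of the $Q$-orbit sums.

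The Thom class restricts at the origin to the Euler class. Hence, on the summand $\F[Q/Q_{\beta'}]$ of $(\mathcal G_\beta)_x$, the morphism $U_\beta z_\beta$ is the element
$$y_{\beta'}|_{Q_{\beta'}}\in\HH^{|b|}Q_{\beta'}=\Ext_Q^{|b|}(\F[Q/Q_{\beta'}],\F).$$
Composition with the map $\F\to\F[Q/Q_{\beta'}]$ which sends $1$ to the orbit sum is the transfer. So $\phi_\beta$ sends the orbit sum of $\beta'$ to $\sigma^Q_{\beta'}$.

By Proposition \ref{triang}(c), the sum of the $\phi_\beta$,
$$\bigoplus_{\beta\in W\backslash\mathcal B}(\pi_*^W\mathcal G_\beta)[-|b|]\longrightarrow\mathrm R\pi_*^W\F,$$
is therefore a quasi-isomorphism. There are finitely many summands in each degree. Taking hypercohomology and using \eqref{push} gives the stated isomorphism. It identifies $\epsilon$ with the projection onto the terms with $|b|=n$.
\end{proof}

\section{On the mod $2$ cohomology of finite Coxeter groups}\label{s-fin}

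\subsection{Statements and reductions}

In this section $W$ is finite of rank $n$, and $V$ carries an invariant inner product.

\begin{theo}\label{finite}
Let $W$ be a finite Coxeter group.
\begin{itemize}
\item[(a)] $\Cusp(W)=e_W\,\HH^*W$.
\item[(b)] $W$ has a good basis.
\item[(c)] $\q_W$ is an isomorphism.
\end{itemize}
\end{theo}

We argue by induction on $n$, the case $n=0$ being trivial. From now on $n\geq1$, and the theorem is assumed in smaller rank.

Call a finite Coxeter group \emph{$2$-minimal} if it has no proper parabolic subgroup of odd index. Restriction to a subgroup of odd index is injective, so a group with $\Cusp\neq0$ is $2$-minimal. We divide the irreducible groups into four classes.

\begin{itemize}
\item[(I)] $\ty A_n$ with $n+1$ not a power of $2$, $\ty E_6$, and $\ty I_2(m)$ with $m$ odd. These are not $2$-minimal. Parabolic subgroups of odd index are, respectively, $\Sym_{2^k}\times\Sym_{n+1-2^k}$ with $2^k<n+1<2^{k+1}$, $W(\ty D_5)$ of index $27$, and $W(\ty A_1)$.
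\item[(II)] $\ty A_n$ with $n+1=2^k$.
\item[(III)] $\ty B_n$, $\ty D_n$, $\ty F_4$, $\ty H_3$, $\ty H_4$, and $\ty I_2(m)$ with $m$ even.
\item[(IV)] $\ty E_7$ and $\ty E_8$. These have reflection subgroups of the same rank and of odd index: $W(\ty D_6)\times W(\ty A_1)$ of index $63$, and $W(\ty D_8)$ of index $135$.
\end{itemize}

\begin{lem}\label{mirror}
Let $W$ be in class {\rm(III)}, and let $P$ be a $2$-minimal parabolic subgroup with $\dim V^P\geq2$. Then some involution of $W$ centralizes $P$ and acts on $V^P$ as a reflection.
\end{lem}

\begin{proof}
In types $\ty B_n$ and $\ty D_n$ we may conjugate by $W(\ty B_n)$ and assume that
$$P=\Sym_{m_1}\times\dots\times\Sym_{m_d}\times P_0$$
acts on consecutive blocks of coordinates, where $P_0$ is $W(\ty B_k)$, respectively $W(\ty D_k)$ with $k\neq1$. The characteristic vectors of the first $d$ blocks form a basis of $V^P$. Each $m_i$ is a power of $2$, by $2$-minimality. Changing all the signs in the $i$-th block gives the required involution, provided that it lies in $W$. This can fail for all $i$ only in type $\ty D_n$ with all $m_i=1$. In that case we exchange the first two coordinates.

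In the other types, $-1\in W$ and $n\leq4$, so $\rk P\leq2$. Being $2$-minimal, $P$ is trivial, of order $2$, or of type $\ty I_2(2m)$ with $m\geq1$. So it contains an element $w$ acting as $-1$ on $(V^P)^\perp$. The pointwise stabilizer of $(V^P)^\perp$ is a parabolic subgroup containing $-w\neq1$. Any reflection in it has the required properties.
\end{proof}

\subsection{Divisibility by the Euler class}\label{ss-euler}

\begin{proof}[Proof of Theorem \ref{finite}(a)]
The reducible case follows from \eqref{kunneth}, and in class (I) we have $\Cusp(W)=0$. In the other cases let $x\in\Cusp(W)$.

\smallskip
\emph{Class} (II). Here $W=\Sym_{2^k}$. Let $E=(\mathbb Z/2)^k$ be embedded by its regular action. An elementary abelian $2$-subgroup of $W$ is either conjugate to $E$ or intransitive, and an intransitive subgroup lies in a proper parabolic subgroup.

The polynomial $x|_E$ is invariant under $\mathrm{GL}(E)$ and vanishes on every proper subgroup of $E$. So it is divisible by the product of the nonzero elements of $\HH^1E$, which is $e_W|_E$, and the quotient is again invariant. By Dickson's theorem \cite{Wi}, the invariants are generated by the homogeneous components of $\prod_{\lambda\in\HH^1E}(1+\lambda)$. These are the restrictions to $E$ of the Stiefel--Whitney classes of $V$. Hence there is $z\in\HH^*W$ such that $x-e_Wz$ vanishes on $E$, and thus on all elementary abelian $2$-subgroups. Since $\q_W$ is injective \cite{GLZ}, $x=e_Wz$.

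\smallskip
\emph{Class} (III). Let $O=V\smallsetminus0$. By the induction hypothesis Proposition \ref{decomp} applies to $O$. Let $\beta=(P,b)$ with $P\neq W$, so that $P$ is $2$-minimal. We claim that $O^P/W_\beta$ has no cohomology in positive degrees. If $\dim V^P=1$, this space is a disjoint union of at most two half-lines. If $\dim V^P\geq2$, the involution of Lemma \ref{mirror} lies in $W_\beta$, and Lemma \ref{contr}(b) applies.

It follows that $\epsilon$ is injective on $\HH^*_WO$. As $x$ vanishes on the stabilizers of all points of $O$, its image in $\HH^*_WO$ is zero. The Gysin sequence
$$\HH^{*-n}W\xrightarrow{\ e_W\ }\HH^*W\longrightarrow\HH_W^*O$$
shows that $e_W$ divides $x$.

\smallskip
\emph{Class} (IV). Let $W'$ be the subgroup of odd index listed above. Statement (a) has already been proved for it. A proper parabolic subgroup of $W'$ fixes a nonzero vector of $V$, so $x|_{W'}$ is cuspidal. Write $x|_{W'}=e_{W'}z$. Since $e_{W'}=e_W|_{W'}$, we get $x=\tr_{W'}^W(x|_{W'})=e_W\tr_{W'}^Wz$.
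\end{proof}

\subsection{Construction of good bases}\label{ss-good}

\begin{proof}[Proof of Theorem \ref{finite}(b)]
(1) \emph{$W$ is reducible.} Take the tensor products $b=\bigotimes b_i$ of elements of the good bases of the irreducible factors $W_i$. By \eqref{kunneth} they form a basis of $\Cusp(W)$, and $\widehat W$ permutes them. Group together the isomorphic pairs $(W_i,b_i)$. This identifies $\widehat W_b$ with a product of wreath products $G\wr\Sym_m$, where $G=(\widehat{W_i})_{b_i}$. For any homogeneous $z\in\HH^*G$, the class $z^{\otimes m}\in\HH^*(G^m)$ extends to $G\wr\Sym_m$, by the Steenrod--Evens construction \cite{Ev}. We apply this to the classes $z$ attached to the $b_i$ and take the product.

\smallskip
(2) \emph{$W$ is irreducible and $-1\notin W$.} By (C4), $\widehat W=W\times\{\pm1\}$. Every class of $W$ is invariant under $\widehat W$ and extends to it. By (a), any homogeneous basis of $\Cusp(W)$ is good.

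\smallskip
(3) \emph{$W$ is irreducible and $-1\in W$.} First, $e_W$ is not a zero divisor, by the following argument of Broto and Henn \cite{BH}. The multiplication $\{\pm1\}\times W\to W$ induces an injection $\HH^*W\to(\HH^*W)[u]$, where $|u|=1$. It sends $e_W$ to the monic polynomial $\sum_i w_i(V)\,u^{n-i}$.

Now (a) and Proposition \ref{triang}(b) show that the classes
\begin{equation}\label{basis}
e_W^k\,\sigma_\beta^W,\qquad k\geq1,\quad \beta=(P,b)\in W\backslash\mathcal B,\quad P\neq W,
\end{equation}
form a basis of $\Cusp(W)$. For $g\in\widehat W$ we have $g\cdot\sigma^W_\beta=\sigma^W_{g\beta}$. So this basis is permuted by $\widehat W$, and the stabilizer of $e_W^k\sigma^W_\beta$ is $G=W\,\widehat W_\beta$. There is a single double coset in $W\backslash G/\widehat W_\beta$. Hence the class
$$e(V)^{k-1}\,\tr_{\widehat W_\beta}^{G}\,y_\beta\in\HH^*G$$
restricts to $e_W^{k-1}\sigma^W_\beta$ on $W$. The basis is therefore good.
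\end{proof}

From now on $B(W)$ denotes the basis just constructed.

\subsection{The Quillen map of a finite Coxeter group}\label{ss-q}

\begin{lem}\label{formal}
Let $G$ and $G'$ be finite groups.
\begin{itemize}
\item[(a)] $\q_{G\times G'}$ is an isomorphism if and only if $\q_G$ and $\q_{G'}$ are.
\item[(b)] If $G'\subset G$ has odd index and $\q_{G'}$ is an isomorphism, so is $\q_G$.
\end{itemize}
\end{lem}

\begin{proof}
Both statements are standard; compare \cite{La}. Every elementary abelian subgroup of $G\times G'$ lies in the product of its projections. Hence $\q_{G\times G'}=\q_G\otimes\q_{G'}$, which gives (a). In (b), injectivity is clear. Given $y\in\LL(G)$, choose $x\in\HH^*G'$ inducing $y$ on the elementary abelian subgroups of $G'$. The double coset formula gives $(\tr_{G'}^Gx)|_E=[G:G']\,y_E=y_E$ for every $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(c)]
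Class (II) is covered by \cite{GLZ}. For $n$ odd we have $W(\ty B_n)=W(\ty D_n)\times\{\pm1\}$. So by Lemma \ref{formal} we may assume that $W$ is in class (III) and contains $-1$.

Let $E$ be a maximal elementary abelian $2$-subgroup. It contains $-1$, so the characters of $E$ in $V$ are nontrivial. We claim that they are distinct. Let $\lambda$ be one of them and $F=\ker\lambda$. Then $E=F\times\{\pm1\}$, and $V^F$ is the $\lambda$-isotypic component of $V$. The parabolic closure $P$ of $F$ is $2$-minimal, since otherwise Sylow's theorem would put $F$ in a proper parabolic subgroup of $P$. Suppose $\dim V^F\geq2$. The involution of Lemma \ref{mirror} centralizes $E$, so it belongs to $E$. But it does not act on $V^F$ as a scalar, a contradiction. Thus $e_W|_E$ is a product of $n$ distinct nonzero linear forms.

Let $x\in\ker\q_W$. By induction on the rank $x$ is cuspidal, so $x=e_Wz$. Since $e_W|_E\neq0$ for every maximal $E$, we have $z\in\ker\q_W$. By induction on the degree, $x=0$.

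Now let $y\in\LL(W)$ be homogeneous. By induction on the rank, $y$ defines a compatible family of classes on the proper parabolic subgroups. By Proposition \ref{triang}(a) we can subtract an element of the image of $\q_W$ and assume that $y_F=0$ whenever $V^F\neq0$. For $E$ maximal, $y_E$ is then divisible by each character of $E$ in $V$, and hence by their product $e_W|_E$.

By restriction, for every elementary abelian $E$ containing $-1$ we can write $y_E=e_W|_E\,z_E$. The class $z_E$ is unique, because $e_W|_E\neq0$. By uniqueness the $z_E$ are compatible with inclusions and conjugations. For arbitrary $F$ define $z_F$ by restriction from $F\cdot\{\pm1\}$. We obtain $z\in\LL(W)$ with $y=\q_W(e_W)\,z$. By induction on the degree, $y$ is in the image of $\q_W$.
\end{proof}

\begin{rem}
The group $W(\ty D_m)$ has odd index in $\mathfrak A_{2m}$ and in $\mathfrak A_{2m+1}$. So Theorem \ref{finite}(c) and Lemma \ref{formal}(b) give all of Theorem \ref{lannes}.
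\end{rem}

\section{On the mod $2$ cohomology of arbitrary Coxeter groups}\label{s-inf}

\subsection{Image and kernel of the Quillen map}

\begin{proof}[Proof of Theorems \ref{onto} and \ref{main}]
By Theorem \ref{finite}(b), Proposition \ref{decomp} applies to $O=X$. The spaces $X$ and $X^P$ are convex and nonempty. So $\HH_W^*X=\HH^*W$, and each $\HH^0(X^P/W_\beta)$ is a line. It remains to compare $\epsilon$ with $\q_W$.

Every elementary abelian subgroup lies in a parabolic subgroup $Q$, and $\q_Q$ is injective. Hence $\ker\q_W=\ker\epsilon$.

Let $y\in\LL(W)^n$. By Theorem \ref{finite}(c), for each parabolic $Q$ there is a unique $y_Q\in\HH^nQ$ inducing $y$ on the elementary abelian subgroups of $Q$. These classes are compatible with inclusions and conjugations. So $x\mapsto y_{W_x}$ defines a section of $\mathcal H^n$: near $\pi(x)$, it is the section induced by the class $y_{W_x}$ on a small $W_x$-invariant ball centred at $x$. Since $\epsilon$ is surjective, some class in $\HH^nW$ restricts to $y_Q$ for every $Q$. Its image under $\q_W$ is $y$.
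\end{proof}

\begin{scho}\label{acyclic}
The Leray spectral sequence $\HH^i(X/W;\mathcal H^j)\Rightarrow\HH^{i+j}W$ degenerates at $\mathrm E_2$. The map $\q_W$ is an isomorphism if and only if all the spaces $X^P/W_\beta$ are $\F$-acyclic.
\end{scho}

Indeed, the proof of Proposition \ref{decomp} shows that $\mathrm R\pi_*^W\F$ is the sum of its shifted cohomology sheaves.

\subsection{Centralizers of cubes}

We turn to Theorem \ref{criterion}. The equivalence of (i) and (ii) follows from Theorems \ref{quillen} and \ref{onto}. By the \emph{roots of a cube} we mean the roots of its generating reflections. A reflection which commutes with a different reflection fixes the roots of the latter.

\begin{lem}\label{maxcube}
Let $P$ be a parabolic subgroup with $\Cusp(P)\neq0$. Then $P$ has a maximal cube $E$ with the following properties. It contains $\rk P_i$ reflections of each irreducible factor $P_i$ containing $-1$, and $V^{N_P(E)}=V^P$.
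\end{lem}

\begin{proof}
We may assume that $P$ is irreducible and work in $V_P$. The group $P$ is not in class (I), so by (C4) there are three cases.

If $-1\in P$, write $-1$ as a product of $\rk P$ commuting reflections and take the cube they generate.

If $P=\Sym_{2m}$, take the cube generated by the transpositions $(2i-1,2i)$. Its normalizer is transitive.

If $P=W(\ty D_{2m+1})$, take the cube with roots $\varepsilon_{2i-1}\pm\varepsilon_{2i}$, $1\leq i\leq m$. Its fixed space is the last coordinate axis, and it is normalized by the change of sign of the first and last coordinates.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Let $\beta=(P,b)\in\mathcal B$. We show that $X^P/W_\beta$ is contractible; Scholium \ref{acyclic} then applies. Take $E\subset P$ as in Lemma \ref{maxcube} and put $F=N_P(E)$. Let $R$ be generated by the reflections of $W$ which centralize $E$ and do not belong to it. The group $R$ fixes the roots of $E$ and is normalized by $F$. By (iii), $C_W(E)=E\times R$. Put $K=R\cap N_W(P)$. By Lemma \ref{contr}(a), the following two statements suffice.

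\smallskip
(1) \emph{$K$ is a subgroup of finite index of $W_\beta$.} The maximal cube $E$ contains a reflection from each irreducible factor of $P$. So an element of $K$ normalizes each factor. It centralizes the factors containing $-1$, since their roots are linear combinations of roots of $E$. By (C2) and (C4) it acts on the other factors by inner automorphisms. It therefore fixes $b$, and $K\subset W_\beta$. Moreover $C_W(P)$ has finite index in $N_W(P)$ and is contained in $(E\times R)\cap N_W(P)=E\times K$.

\smallskip
(2) \emph{$K$ is generated by elements acting on $V^P$ as reflections.} We follow Steinberg's argument for fixed subgroups of reflection groups \cite{St}. By maximality of $E$, no reflection of $R$ lies in $P$, so no mirror of $R$ contains $X^P$. The mirrors of $R$ thus cut $X^P$ into regions. These are the nonempty sets $C\cap X^P$, where $C$ is an open chamber of $R$ in $X$.

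Let $C$ and $C'$ be two chambers meeting $X^P$. Both are stable under $F$, so the unique $w\in R$ with $wC=C'$ commutes with $F$. Hence $w$ preserves $X^F=X^P$ and lies in $K$. Thus $K$ is simply transitive on the regions. If the two regions are adjacent, $w$ fixes their common facet pointwise, by (C3). It has finite order, as it fixes a point of $X$, so it acts on $V^P$ as a reflection. Any two regions are linked by a chain of adjacent ones, so these elements generate $K$.
\end{proof}

For the converse we need basis elements without symmetry.

\begin{lem}\label{free}
Let $P$ be a finite Coxeter group containing $-1$. Then there is $b\in B(P)$ with $\widehat P_b=P$.
\end{lem}

\begin{proof}
Suppose first that $P$ is irreducible. By \eqref{basis} it is enough to find a pair $\beta'=(P',b')$, with $P'\neq P$, whose $P$-orbit is moved by every nontrivial diagram automorphism. Then all the classes $e_P^k\sigma^P_{\beta'}$ are suitable. Note that $B(\Sym_2)=\{u,u^2,\dots\}$, where $|u|=1$.

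If the diagram has no nontrivial automorphism, take $P'=1$. In types $\ty I_2(2m)$ and $\ty F_4$, the nontrivial automorphism exchanges the two classes of reflections, and we take $P'$ of rank one. In type $\ty D_{2m}$ with $m\geq3$, it moves the conjugacy class of $P'=(\Sym_2)^m\subset\Sym_{2m}$. In type $\ty D_4$, let $P'$ be generated by the three end nodes and $b'=u\otimes u^2\otimes u^3$. The group $N_P(P')=P'\times\{\pm1\}$ fixes $b'$, whereas every nontrivial diagram automorphism preserves $P'$ and moves $b'$.

In general, take a tensor product of such elements, with pairwise distinct degrees, over the irreducible factors of $P$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(iii)]
Suppose that (iii) fails, and let $E$ be a cube of least order for which it fails. Write $E=E'\times\langle r\rangle$, with $E'$ a cube and $r$ a reflection. The group $W'=C_W(E')$ is generated by reflections, so it is a Coxeter group. (It has finite rank, since it acts properly and cocompactly on the connected fixed set of $E'$ in the Davis complex.) Apply Theorem \ref{brink} to $C_W(E)=C_{W'}(r)$. The free group $\Gamma$ is nontrivial, so there is a surjection $C_W(E)\to\mathbb Z$.

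The stabilizers in $C_W(E)$ of points of $X^E$ are finite, so they lie in the kernel of this surjection. Hence $X^E/C_W(E)$ has a connected infinite cyclic covering, and
$$\HH^1(X^E/C_W(E))\neq0 .$$

Let $P$ be the parabolic closure of $E$. The roots of $P$ are linear combinations of those of $E$, and the product of the generators of $E$ acts as $-1$ on $V_P$. Choose $b$ as in Lemma \ref{free} and put $\beta=(P,b)$. We claim that $W_\beta=P\,C_W(E)$.

By (C2), an element of $W_\beta$ acts on $P$ by an inner automorphism, so it lies in $P\,C_W(P)\subset P\,C_W(E)$. Conversely, an element of $C_W(E)$ sends each root of $E$ to itself or to its negative. After multiplication by an element of $E$, it fixes these roots and so centralizes $P$. This proves the claim.

Thus $X^P/W_\beta=X^E/C_W(E)$ is not $\F$-acyclic. By Scholium \ref{acyclic}, (i) fails.
\end{proof}

\begin{rem}
Condition (iii) can be tested recursively. By Theorem \ref{brink}, one checks that the odd diagram of $W$ is a forest. If it is, each $C_W(s)$ is the product of $\langle s\rangle$ with a Coxeter group, and one repeats the test on these groups. The process stops because the ranks of cubes are bounded. Methods for computing the successive diagrams are given in \cite{Al}.
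\end{rem}

\subsection{Affine Weyl groups}

\begin{proof}[Proof of Corollary \ref{affine}]
Write $W=W_{\mathrm a}(\Phi)$, where $\Phi$ is a root system spanning a Euclidean space $A$. Two distinct reflections of $W$ commute exactly when their mirrors in $A$ are perpendicular. For a cube $E$, let $A_E$ be the intersection of the directions of its mirrors, and put $\Phi_E=\Phi\cap A_E$. The reflections centralizing $E$ generate $E\times W_{\mathrm a}(\Phi_E)$.

Suppose $-1\in W_0$. The product of $-1$ with the linear parts of the generators of $E$ is $-1$ on $A_E$ and the identity on $A_E^\perp$. It therefore belongs to $W(\Phi_E)$. So $\Phi_E$ has no component of type $\ty A_m$ with $m\geq2$, and the diagram of $W_{\mathrm a}(\Phi_E)$ is a forest. Theorem \ref{brink} and induction on the order of $E$ now give $C_W(E)=E\times W_{\mathrm a}(\Phi_E)$ for every cube $E$. Thus (iii) holds.

Suppose $-1\notin W_0$, and let $E$ be a maximal cube of $W_0$. Then $\Phi_E$ is empty, while $A_E$ is a nonzero rational subspace. So $C_W(E)$ contains nonzero translations, but its reflections generate only $E$. Thus (iii) fails.
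\end{proof}

\head{Complements}

\begin{rem}
Theorem \ref{onto} remains true when $S$ is infinite. In each degree, $\q_W$ is the inverse limit of the maps $\q_{\langle J\rangle}$, with $J\subset S$ finite, and these are surjections of finite vector spaces.
\end{rem}

\begin{rem}
The analogue of Theorem \ref{onto} is false at every odd prime $p$. For $W$ of type $\ty I_2(p^2)$ the limit is $\HH^*(\mathbb Z/p;\mathbb F_p)^{\{\pm1\}}$, which is nonzero in degree $3$, while restriction from $\mathbb Z/p^2$ to $\mathbb Z/p$ vanishes in odd degrees. Nor does the theorem extend to rotation subgroups, since that of $W(\ty B_2)$ is $\mathbb Z/4$.
\end{rem}

\appendix
\section{On the Poincar\'e series of $\HH^*W$}

Let $W$ be finite and irreducible of rank $n$. Let $c(t)$ be the Poincar\'e series of $\Cusp(W)$, and let $p(t)=\sum t^{|b|}$, summed over the $W$-orbits of pairs $(P,b)$ with $P\neq W$. By Proposition \ref{triang}, the Poincar\'e series of $\HH^*W$ is $p+c$.

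\begin{pro}\label{series}
The series $c$ is zero in class {\rm(I)}. In the other cases it is given as follows.
\begin{itemize}
\item[(a)] If $-1\in W$, then $c=t^np/(1-t^n)$.
\item[(b)] If $W=\Sym_{2^k}$, then $c=t^{2^k-1}\prod_{0\leq i<k}(1-t^{2^k-2^i})^{-1}$.
\item[(c)] If $W=W(\ty D_n)$ with $n$ odd, then $c=(t^np-tf)/(1-t^n)$. Here $f(t)$ counts by degree the orbits of size two of $W(\ty B_{n-1})$ on $B(W(\ty D_{n-1}))$.
\end{itemize}
\end{pro}

\begin{proof}
Part (a) follows from \eqref{basis}. For (b), \S\ref{ss-euler} identifies $\Cusp(W)$ with the ideal generated by $e_W|_E$ in the algebra of Dickson invariants. This algebra is polynomial on generators of degrees $2^k-2^i$.

For (c), let $O=V\smallsetminus0$. By \S\ref{ss-euler}, the space $O^P/W_\beta$ is contractible unless $V^P$ is a line on which $W_\beta$ acts trivially. In that case it has two contractible components. The block description in Lemma \ref{mirror} shows that this happens exactly when $P$ is conjugate to $W(\ty D_{n-1})$ and $b$ is moved by $N_W(P)\cong W(\ty B_{n-1})$. So $\HH_W^*O$ has series $p+f$.

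On the other hand, the annihilator of $e_W$ has series $p+c-t^{-n}c$. By the Gysin sequence, $\HH_W^*O$ has series $p+t^{n-1}(p+c-t^{-n}c)$. Comparing the two expressions gives (c).
\end{proof}

When $-1\in W$, the action of the diagram automorphisms on $B(W)$ is read from \eqref{basis}. Otherwise it is trivial. The index set of Theorem \ref{main}, with its degrees and stabilizers, is thus determined by recursion on the rank.

\begin{exple}
In type $\widetilde{\ty A}_2$, only the trivial subgroup and the single class of reflections contribute. The corresponding spaces have the homotopy types of a point and of a circle. So $\LL(W)$ has series $1/(1-t)$, and $\ker\q_W$ has series $t^2/(1-t)$.
\end{exple}

\begin{exple}
Let $W$ be arbitrary, with odd diagram $\Delta$. Let $m$ be the number of conjugacy classes of parabolic subgroups of rank two whose order is divisible by $4$. In degree two, Theorems \ref{main} and \ref{brink} give
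$$\dim\HH^2W=\dim\HH^0\Delta+\dim\HH^1\Delta+m,$$
in agreement with Howlett's computation of the Schur multiplier \cite{Ho}. The middle term is the dimension of $\ker\q_W$ in degree two.
\end{exple}

\end{document}
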